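\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\bibpunct{(}{)}{;}{a}{}{,}

\begin{document}

\begin{center}
{\sc \Large Estimating the distance to convexity of any order\\ with an optimal number of queries}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask how many entries of a real sequence of length $n$ must be read to estimate its Hamming distance $D$ to the convex sequences or, more generally, to the sequences with nonnegative $k$th differences. For $k=1$, Saks and Seshadhri showed that polylogarithmically many queries give additive error $\tau n$, for every fixed $\tau>0$. For convexity, only a constant-factor approximation was known.

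For every fixed order $k$ and accuracy $\tau$, and every $2\le d\le n$, we estimate $D$ within $\tau\max\{D,d\}$ using $O\{(n/d)\log d\}$ queries. In particular, $O(\log n)$ queries determine the length of the longest convex subsequence within $\tau n$. We prove a matching lower bound for every $k$. It holds for adaptive algorithms that only have to tell $D=0$ from $D\ge d$. Estimating the distance to any fixed accuracy therefore costs, up to a constant factor, the same as testing.
\end{abstract}

\section{Introduction}

Our data form a deterministic vector $y=(y_1,\ldots,y_n)^\top\in\R^n$, which is read one entry, or query, at a time. Write $[n]=\{1,\ldots,n\}$ and $(\nabla\theta)_i=\theta_{i+1}-\theta_i$. For an integer $k\ge1$, let
\[
\cC_k=\{\theta\in\R^n:\ (\nabla^k\theta)_i\ge0,\ i=1,\ldots,n-k\}.
\]
Thus $\cC_1$ consists of the nondecreasing sequences and $\cC_2$ of the convex ones. The quantity of interest is
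\[
D_k(y)=\min_{\theta\in\cC_k}\|y-\theta\|_0,
\]
the least number of entries that must be changed for the shape constraint to hold. We also consider $E_k(y)$, the least number of entries that must be deleted so that every $k$th-order divided difference of the remaining points $(i,y_i)$ is nonnegative. One has $E_k\le D_k$, with equality for $k\le2$. In particular, $n-D_2(y)$ is the length of the longest convex subsequence, where each entry keeps its original position. We aim to find the number of queries needed to estimate these quantities to a prescribed accuracy.

The problem belongs to property testing, whose basic task here is to tell $D_k=0$ from $D_k\ge d$. \citet{EKKRV} solved this task for $k=1$ and \citet{PRR03} for $k=2$. \citet{BE} showed that $O\{(n/d)\log d\}$ queries suffice for every fixed $k$. Matching lower bounds are known for $k=1$ \citep{Fischer,CS,Belovs} and $k=2$ \citep{BBB}. For general $k$, \citet{BRY} proved a lower bound of order $\log n$ for non-adaptive algorithms.

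Estimating the distance, which is closely related to tolerant testing, is a more demanding task; see \citet{PRR06} and the survey by \citet{Ron}. For $k=1$, \citet{PRR06} and \citet{ACCL} reached approximation factors arbitrarily close to $2$. \citet{SS} reduced the factor to $1+\tau$, and so estimated the length of the longest increasing subsequence within $\tau n$ in polylogarithmic time. Later work on that problem includes \citet{NV} and \citet{ANSS}. For $k=2$, \citet{FR} approximate the distance within a fixed constant factor. Such a guarantee gives no lower bound on the length of the longest convex subsequence, unless that subsequence covers a large fraction of the data. As far as we know, it has remained open whether convexity admits arbitrarily accurate estimation from polylogarithmically many queries.

We answer this question for every order, with the optimal number of queries. Section~\ref{sec-setup} defines the estimator and Section~\ref{sec-contr} lists our contributions. The results are stated in Section~\ref{sec-main} and compared with earlier work in Section~\ref{sec-disc}. All proofs are in the Appendices.

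\subsection{The problem setup and the estimator}\label{sec-setup}

We work with an abstract family $\cH$ of subsets of $[n]$, called \emph{admissible} sets. The family contains $\emptyset$ and is closed under taking subsets. Whether $S\in\cH$ is determined by $S$ and $(y_i)_{i\in S}$. Put
\[
D=n-\max_{S\in\cH}|S|.
\]
We obtain $D=D_k(y)$ from the family $\cH_k^{D}$ of sets on which $y$ agrees with a member of $\cC_k$. We obtain $D=E_k(y)$ from the family $\cH_k^{E}$ of sets on which all $k$th-order divided differences of $y$ are nonnegative.

The inputs of the estimator are an accuracy $\tau\in(0,1)$ and integers $q\ge2$, $m\ge1$ and $d\in[n]$. We use the following constants, which depend only on $q$ and $\tau$:
\begin{equation}\label{eq-const}
\begin{gathered}
\eps=\frac{\tau}{50},\qquad K=\Big\lceil\frac{3q8^q}{\eps}\Big\rceil,\qquad \gamma=\frac1{6q(4K)^{q-1}},\qquad \beta=\gamma\Big(\frac{\eps}{2q}\Big)^q,\qquad s=\Big\lceil\frac3{\eps\beta^2}\Big\rceil,\\
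M=\Big\lceil\frac{28s}{\eps}\Big\rceil,\qquad \Lambda=sM,\qquad \eta=\frac{\eps}{10s\Lambda},\qquad h=\Big\lceil\frac{\Lambda}{\eta}\Big\rceil,\qquad N=\Big\lceil\frac{4^h}{\eta^2}\Big\rceil.
\end{gathered}
\end{equation}
Note that $s\ge1/\beta\ge2q/\gamma\ge K$.

\medskip
\noindent\textbf{Windows and degrees.} For a level $j\in\{0,\ldots,m\}$ and $v\in[n]$, let
\[
R_j=2^js,\qquad W_j(v)=\{v-R_j,\ldots,v+R_j\},\qquad w_j=2R_j+1.
\]
Given $A\subset[n]$, a tuple $(u_1,\ldots,u_{q-1})$ is a \emph{conflict} for $(v,A)$ if all its entries lie in $A$ and $\{v,u_1,\ldots,u_{q-1}\}\notin\cH$. Let $\deg_j(v,A)$ be the proportion of conflicts in $W_j(v)^{q-1}$. It is nondecreasing in $A$, and it depends on $A$ only through $A\cap W_j(v)$.

\medskip
\noindent\textbf{Tests and triggers.} Put
\[
T=1+\lceil\log_2(qm/\gamma)\rceil,\qquad \gamma_t=\frac\gamma2\Big(1+\frac1{t+1}\Big),\qquad \alpha_t=\eps4^{-t}.
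\]
For $j\ge1$, a \emph{test} of $(j,v,A)$ has independent stages $0,\ldots,T$ and stops at the first stage that fails. Stage $0$ is passed with probability $1-\eps$. Stage $t\ge1$ draws
\[
\big\lceil2\log(1/\alpha_t)/(\gamma_{t-1}-\gamma_t)^2\big\rceil
\]
independent uniform tuples from $W_j(v)^{q-1}$. It is passed if the proportion of conflicts among them is at least $(\gamma_{t-1}+\gamma_t)/2$. The test is \emph{positive} if every stage is passed, and \emph{negative} otherwise.

Given sets $A_j,\ldots,A_m$, the \emph{trigger} at $(j,v)$ checks cheaply whether $j$ is the highest level with a positive test. It uses independent tests of $(l,v,A_l)$, $l=j,\ldots,m$. Let $t(i)=1+\lfloor\log_2i\rfloor$. For $i=1,\ldots,m-j$ in turn, it does the following.
\begin{itemize}
\item It advances the test at level $j$ through stage $t(i)$, and aborts if a stage fails.
\item It runs the test at level $j+i$ through stage $t(i)$, and aborts if none of these stages fails.
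\end{itemize}
If the trigger has not aborted, it completes the test at level $j$. It \emph{fires} if that test is positive.

\medskip
\noindent\textbf{Partitions.} Independently for $j=0,\ldots,m$, draw a uniform residue $\zeta_j$ modulo $MR_j$. Place a \emph{cut} of level $j$ between $i$ and $i+1$ whenever $i\equiv\zeta_j \pmod{MR_j}$. The cuts of levels at least $j$ divide $[n]$ into intervals, called the \emph{cells} of level $j$. Let $J_j(v)$ be the one containing $v$, so that $|J_j(v)|\le MR_j$. The cells form a tree, whose root $[n]$ is given level $m+1$.

\medskip
\noindent\textbf{A pruning game.} A player works down this tree and removes sets of indices. Each cell inherits from its parent a \emph{record} of the sets removed so far, and of when they were removed. The record of the root is empty. The \emph{current set} is $[n]$ minus the union of the sets in the record. Different children of a cell are played independently.

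In a cell $J$ of level $j\in\{1,\ldots,m\}$, the points $v\in J$ are visited in increasing order. Let $A_j(v)$ be the current set just before the visit $(j,v)$. With probability $s/w_j$, a fresh trigger at $(j,v)$ is run with the sets $A_j(v),\ldots,A_m(v)$, all of which can be read from the record. If it fires, a uniform tuple $u\in W_j(v)^{q-2}$ is drawn and the player is \emph{offered} the set $B_j(v,u)\cap J$, where
\begin{equation}\label{eq-offer}
B_j(v,u)=\big\{z\in W_j(v)\cap[n]:\ \{v,z,u_1,\ldots,u_{q-2}\}\cap[n]\notin\cH\big\}.
\end{equation}
The player either accepts, which adds the set to the record, or declines.

In a cell $I$ of level $0$, a fresh test of $(j,v,A_j(v))$ is made for each $v\in I$ and $j\in\{1,\ldots,m\}$. If it is positive, then $v$ has an \emph{alarm} at level $j$. The player next removes any subset of $I$, and $A_0(v)$ denotes the resulting current set, for $v\in I$. The point $v$ has an alarm at level $0$ if $\deg_0(v,A_0(v))>0$. It is \emph{lost} if $v\notin A_0(v)$ or if it has an alarm at some level.

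A strategy may use $y$, the partitions, and all that has happened in the present cell and its ancestors. Let $V$ be the least expected number of lost points over all strategies, given the partitions. Our estimator approximates $V$.

\medskip
\noindent\textbf{Simulation.} A \emph{descent} plays the game along a single branch. On leaving a cell, it moves to one child, chosen with probability proportional to its length. Its \emph{cost} is the proportion of lost points in its last cell, where the last removal is chosen to minimise this proportion. A \emph{state} $x$ consists of a cell, the number of visits completed in it, and the record. The state at the root is $x_0$. A \emph{run} from $x$ continues the descent until it ends or an offer is made. The estimator is given in Algorithm~\ref{alg}.

\begin{algorithm}[htbp]
\caption{Distance estimation}\label{alg}
\begin{algorithmic}
\Require Query access to $y$; the parameters $q,m,d,\tau$.
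\Function{Sample}{$x,t$}
\State Simulate a run from $x$
\State \textbf{if} the descent ends \textbf{then return} its cost
\State \textbf{if} $t=1$ \textbf{then return} $0$
\State $x',x''\leftarrow$ the states reached by declining and by accepting the offer
\State $a'\leftarrow$ the mean of $N$ independent values of $\textsc{Sample}(x',t-1)$
\State $a''\leftarrow$ the mean of $N$ independent values of $\textsc{Sample}(x'',t-1)$
\State \textbf{return} $\min\{a',a''\}$
\EndFunction
\State Draw $\zeta_0,\ldots,\zeta_m$ once, and set $N_*=\lceil20n/(\eps^2d)\rceil$
\State $\widehat D\leftarrow n$ times the mean of $N_*$ independent values of $\textsc{Sample}(x_0,h+1)$
\end{algorithmic}
\end{algorithm}

\begin{remark}[Why the game is useful]\label{rem-why}
Points with small degree at every level can be thinned, at little loss, to a set in which any $q$ consecutive elements are admissible. This bounds $V$ from below. Conversely, suppose that a point of a largest admissible set $S$ has large degree. It then generates, with constant probability, an offer that removes a constant fraction of its window and few points of $S$. These removals pay for the lost points of $S$, which bounds $V$ from above. Finally, each point fires at most once in expectation. A descent thus meets $O(1)$ offers on average, whatever the number of levels, and a recursion of constant depth suffices.
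\end{remark}

\begin{remark}[Computation]
Membership of $z$ in a set \eqref{eq-offer} depends only on $y_z$ and on entries read when the offer was made. One query therefore decides whether $z$ lies in a current set. The visits at which no trigger is run can be skipped by drawing geometric waiting times. For $\cH_k^E$, and in particular for convexity, checking a set of at most $q$ points takes $O(1)$ arithmetic operations, so the expected running time obeys the same bound as the number of queries. For $\cH_k^D$ with $k\ge3$, each check is a linear programme, and we only claim the query bound.
\end{remark}

\subsection{Main contributions}\label{sec-contr}

Firstly, we reduce the approximation factor for the distance to convexity from a fixed constant to $1+\tau$, for every $\tau>0$. This gives the length of the longest convex subsequence within $\tau n$ from $O(\log n)$ queries.

Secondly, we prove the same for every order $k$, both for changes and for deletions. The proof combines a theorem on arbitrary families $\cH$ with a splicing lemma for $\cC_k$.

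Lastly, we prove a matching adaptive lower bound for every $k$. For $k\ge3$, it appears to be new even for ordinary testing.

\section{Main Results}\label{sec-main}

\subsection{Characterising the distance by local conditions}

Algorithm~\ref{alg} only examines sets of at most $q$ points. Its guarantee involves the following relaxation of $D$.

\begin{definition}\label{def-local}
A set $Z\subset[n]$ is \emph{$q$-locally admissible} if every set of at most $q$ consecutive elements of $Z$ is admissible. Let $D^{(q)}$ be the minimum of $n-|Z|$ over such sets.
\end{definition}

Clearly $D^{(q)}\le D$. For $\cH_k^E$, the two are equal when $q=k+1$, by a classical property of divided differences. The family $\cH_k^D$ is more delicate when $k\ge3$. For example, the values $0,0,0,0,3,8$ at the positions $1,2,3,5,6,7$ have nonnegative third divided differences. Yet an extension in $\cC_3$ would have to equal $0$ on $[1,5]$ and $(i-3)(i-5)$ on $[3,7]$, which is impossible at $i=4$. For functions on the real line, \citet{CMP} showed that minimal obstructions to such an extension can be arbitrarily large. We get around this by giving up a few points at each junction.

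\begin{lemma}[Splicing]\label{lem-splice}
Let $r=3k^2$. Suppose that $\theta,\theta'\in\cC_k$ agree at points $x_1<\cdots<x_r$. Then some member of $\cC_k$ equals $\theta$ on $[1,x_1]$ and equals $\theta'$ on $[x_r,n]$.
\end{lemma}

\begin{proposition}\label{prop-local}
For $\cH_k^E$ and $q=k+1$, one has $D=D^{(q)}$. For $\cH_k^D$ and $q=3k^2(\lceil3k^2/\tau\rceil+1)$, one has $D\le(1+\tau)D^{(q)}$.
\end{proposition}

\subsection{Estimation errors}

\begin{theorem}\label{thm-main}
For every $k\ge1$ and $\tau\in(0,1)$, there is a constant $C_{k,\tau}$ with the following property. For all integers $2\le d\le n$, a randomised algorithm makes at most
\[
C_{k,\tau}\,\frac nd\log d
\]
queries to any $y\in\R^n$ and returns $\widehat D$ such that
\[
\mathbb P\Big(|\widehat D-D_k(y)|\le\tau\max\{D_k(y),d\}\Big)\ge\frac23.
\]
The same statement holds with $E_k$ in place of $D_k$.
\end{theorem}

Theorem~\ref{thm-main} follows from Proposition~\ref{prop-local} and the next result, which makes no use of convexity.

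\begin{theorem}\label{thm-general}
Let $\cH$ be any family as in Section~\ref{sec-setup}. Algorithm~\ref{alg} makes at most $Cmn/d$ queries in expectation, where $C$ depends only on $q$ and $\tau$. If $D\le2^m$, then with probability at least $4/5$,
\[
D^{(q)}-\tau\max\{D,d\}\le\widehat D\le D+\tau\max\{D,d\}.
\]
\end{theorem}

\begin{remark}[The constants]\label{rem-const}
For fixed $q$, the depth $h$ in \eqref{eq-const} is polynomial in $1/\tau$, and the proof gives $C\le\exp\{O(h^2)\}$. For $E_k$, and hence for convexity, this yields $C_{k,\tau}\le\exp\{(2/\tau)^{c_k}\}$, where $c_k$ depends only on $k$. For $D_k$ with $k\ge3$, the value of $q$ grows with $1/\tau$, and our bound is doubly exponential in a power of $1/\tau$.
\end{remark}

We record three uses of these results.

\medskip
\noindent\textbf{Additive error.} With $d=n$, the error is at most $\tau n$ and the cost is $O(\log n)$. No assumption is made on the length of the longest convex subsequence.

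\medskip
\noindent\textbf{Relative error.} Whenever $D_k\ge d$, the output is within a factor $1\pm\tau$ of $D_k$. It also tells $D_k\le(1-3\tau)d$ from $D_k\ge d$. Tolerant testing is therefore possible at any fixed ratio between the two thresholds.

\medskip
\noindent\textbf{Other shape constraints.} Applying Theorem~\ref{thm-main} to $-\log y$ covers log-concavity of positive sequences. The proof for $E_k$ also applies unchanged when the divided differences must lie in any given interval.

\subsection{Lower bounds}

\begin{theorem}\label{thm-lower}
Let $k\ge1$ and $2\le d\le n/(k+1)^2$. Suppose that a randomised, possibly adaptive, algorithm tells $D_k(y)=0$ from $E_k(y)\ge d$ with probability at least $2/3$. Then its worst-case number of queries is at least
\[
\frac{1}{8(k+1)^2\log(k+1)}\cdot\frac nd\log d.
\]
\end{theorem}

For $\tau<1/2$, any estimator with the guarantee of Theorem~\ref{thm-main} solves this testing problem, because $E_k\le D_k$. In this range of $d$, testing and estimation thus both have query complexity $\Theta\{(n/d)\log d\}$. Taking $d=\lfloor n/(k+1)^2\rfloor$ shows that additive error $\tau n$ needs $\Omega(\log n)$ queries, once $\tau$ is small in terms of $k$.

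The proof adapts the multiscale constructions of \citet{Belovs} and \citet{BBB}. We superpose piecewise polynomials of degree less than $k$, one for each scale, and reverse the sign of the knots at one scale in one block. Random polynomial terms hide this sign until queries fall on both sides of a reversed knot.

\section{Discussions}\label{sec-disc}

Our bounds are sharp in $n$ and $d$. We do not determine the dependence on $\tau$, and the constants in Remark~\ref{rem-const} are too large for practical use. Below we place the method among earlier ones.

\subsection{Comparisons with work on monotonicity}

Discarding the points that have many conflicts at some scale goes back to \citet{EKKRV}. It underlies the estimators of \citet{PRR06} and \citet{ACCL}. To pass the factor $2$, \citet{SS} introduced a recursive search for splitters, motivated by a protocol in which a prover guides a verifier down a random branch. Our descent has the same form. Their analysis rests on the fact that monotonicity is a condition on pairs. Convexity is a condition on triples, so points that are separately compatible with a splitter need not be jointly compatible with it. Lemmas~\ref{lem-offer} and~\ref{lem-thin} handle conditions on any fixed number of points.

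For $k=1$, \citet{SS} achieve additive error $\tau n$ in time $(1/\tau)^{O(1/\tau)}(\log n)^c$. Their dependence on $\tau$ is better than ours, while our exponent of $\log n$ is $1$. Adaptivity is needed for this: \citet{NV} proved a non-adaptive lower bound of $(\log n)^{\Omega(\log(1/\tau))}$.

\subsection{Relation to other techniques}

Shrinking a set around an unknown admissible set, by means of a few of its high-degree elements, is the container method of \citet{KW}, \citet{BMS} and \citet{ST}. \citet{BS} and \citet{Seth} used it to test dense graphs. Here it has to act at all scales at once, with a total loss that does not grow with their number. Randomly shifted partitions are used as in \citet{Arora}. The recursion in Algorithm~\ref{alg} is the sparse sampling of \citet{KMN}. The staged tests follow the principle, familiar from \citet{FRPU}, of spending more samples only on surviving candidates. The dual description of shape-preserving interpolation through B-splines, on which Lemma~\ref{lem-splice} builds, appears in \citet{KS}.

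\subsection{Why differencing does not reduce the order}

Although $y\in\cC_k$ exactly when $\nabla^{k-1}y$ is nondecreasing, differencing does not preserve distances; see, for example, \citet{LNV}. Let $n\ge4$ be even, and let $y$ equal $0$ on the first half of $[n]$ and $1$ on the second. One change makes $\nabla y$ nondecreasing. However, no convex subsequence contains a point of the first half and two points of the second, so $D_2(y)\ge n/2-1$.

\appendix

\section{Summary}

Appendix~\ref{app-prep} collects preparatory lemmas. Theorem~\ref{thm-general} is proved in Appendix~\ref{app-general}. Appendix~\ref{app-main} proves Theorem~\ref{thm-main}, together with Lemma~\ref{lem-splice} and Proposition~\ref{prop-local}. The lower bound is proved in Appendix~\ref{app-lower}. In Appendices~\ref{app-prep} and~\ref{app-general}, the letter $C$ denotes constants depending only on $q$ and $\tau$.

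\section{Preparatory Results}\label{app-prep}

Besides Hoeffding's inequality and Farkas' lemma, we use three standard facts.
\begin{itemize}
\item \emph{Covering.} A finite family of intervals has a subfamily with the same union that covers no point more than twice.
\item \emph{The Lov\'asz local lemma} \citep[Chapter~5]{AS}. Consider finitely many events of probability at most $p$, each mutually independent of all but at most $\Delta$ of the others. If $ep(\Delta+1)\le1$, then with positive probability none occurs.
\item \emph{The Grace--Walsh--Szeg\H{o} theorem} \citep[Section~3.4]{RS}. Let $P$ be a symmetric polynomial that is affine in each variable. If $\xi_1,\ldots,\xi_l$ lie in a closed complex disc, then $P(\xi_1,\ldots,\xi_l)=P(\xi,\ldots,\xi)$ for some $\xi$ in that disc.
\end{itemize}

Write $[x_0,\ldots,x_k]$ for the divided difference at $x_0<\cdots<x_k$, viewed as a linear functional on $\R^n$. It vanishes on polynomials of degree less than $k$, its weight at $x_k$ is positive, and $[i,\ldots,i+k]\theta=(\nabla^k\theta)_i/k!$. The first lemma is classical; compare the transitivity property in \citet{EM}.

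\begin{lemma}\label{lem-dd}
Let $x_0<\cdots<x_k$ belong to $Z\subset[n]$. Then $[x_0,\ldots,x_k]$ is a convex combination of the divided differences at $k+1$ consecutive elements of $Z\cap[x_0,x_k]$, and each of these has positive weight.
\end{lemma}

\begin{proof}
We use induction on $|Z\cap[x_0,x_k]|$. If this set contains a further point $z$, list $x_0,\ldots,x_k,z$ as $t_0<\cdots<t_{k+1}$. The recurrence for divided differences gives
\[
[x_0,\ldots,x_k]=\frac{z-x_0}{x_k-x_0}[t_0,\ldots,t_k]+\frac{x_k-z}{x_k-x_0}[t_1,\ldots,t_{k+1}].
\]
The induction hypothesis applies to both terms. Any $k+1$ consecutive elements of $Z\cap[x_0,x_k]$ lie in $[t_0,t_k]$ or in $[t_1,t_{k+1}]$, so all weights are positive.
\end{proof}

The probability that a test is positive is a nondecreasing function $\varphi$ of the degree being tested.

\begin{lemma}\label{lem-test}
The following hold.
\begin{itemize}
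\item[(a)] $\varphi\le1-\eps$, and $\varphi(a)\ge1-2\eps$ for $a\ge\gamma$.
\item[(b)] $\varphi(a)\le\eps a/(qm)$ for $a\le\gamma/2$.
\item[(c)] Whatever the degree, a test stops by failing stage $t\ge2$ with probability at most $\alpha_{t-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be the degree. By Hoeffding's inequality, stage $t\ge1$ fails with probability at most $\alpha_t$ if $a\ge\gamma_{t-1}$, and is passed with probability at most $\alpha_t$ if $a\le\gamma_t$. Part (a) follows, since $\gamma_0=\gamma$ and $\sum_{t\ge1}\alpha_t=\eps/3$.

For (b), stage $1$ is passed with probability at most $2a/\gamma$, by Markov's inequality. Stage $T\ge2$ is passed with probability at most $\alpha_T\le\eps\gamma/(2qm)$.

For (c), if $a\le\gamma_{t-1}$, then stage $t-1$ is passed with probability at most $\alpha_{t-1}$. Otherwise stage $t$ fails with probability at most $\alpha_t$.
\end{proof}

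\begin{lemma}\label{lem-trigger}
Fix $v\in[n]$ and $A_1,\ldots,A_m\subset[n]$. Put $p_j=\varphi(\deg_j(v,A_j))$ and
\begin{equation}\label{eq-cj}
c_j=p_j\prod_{l>j}(1-p_l).
\end{equation}
\begin{itemize}
\item[(a)] The trigger at $(j,v)$ fires with probability between $c_j/3$ and $c_j$.
\item[(b)] The expected numbers of queries of the triggers at $(1,v),\ldots,(m,v)$ sum to at most $Cm$.
\item[(c)] Running the tests at levels $1,\ldots,m$ until one is positive takes at most $Cm$ queries in expectation.
\end{itemize}
\end{lemma}

\begin{proof}
The trigger fires with probability $p_j\prod_{i=1}^{m-j}(1-p_{j+i}-e_i)$. Here $e_i$ is the probability that the test at level $j+i$ passes stages $0,\ldots,t(i)$ but is negative. Lemma~\ref{lem-test}(c) gives $e_i\le4\alpha_{t(i)}/3$, so
\[
\sum_ie_i\le\frac43\sum_{t\ge1}2^{t-1}\alpha_t=\frac{2\eps}3.
\]
Since $1-p_{j+i}\ge\eps$, we have $1-p_{j+i}-e_i\ge(1-p_{j+i})(1-e_i/\eps)$. This proves (a).

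Stages $0,\ldots,t$ of a test use at most $Ct^6$ queries, and a whole test uses at most $CT^6\le Cm$. Let $\kappa_l$ be the number of queries of the test at level $l$ if that test is negative, and $0$ otherwise. Lemma~\ref{lem-test}(c) gives $\E\kappa_l\le C$, which proves (c).

For (b), let all $m$ triggers share one test per level. This does not change the law of any single trigger. Suppose that the test at level $j$ fails at stage $t$. The trigger at $(j,v)$ then examines fewer than $2^t$ levels, none beyond stage $t$, and uses at most $C2^tt^6$ queries. By Lemma~\ref{lem-test}(c), such outcomes contribute at most $C$ in expectation for each $j$.

Suppose instead that the test at level $j$ is positive. If the next positive level above $j$ is $j+i$, then the trigger aborts by step $i$. Since $t(i)^6\le Ci$, it uses at most $\sum_{j<l<j+i}\kappa_l+Ci$ queries. If there is no positive level above $j$, it uses at most $\sum_{l>j}\kappa_l+Cm$. The sum over the positive levels is at most $\sum_l\kappa_l+Cm$, and (b) follows.
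\end{proof}

Given $S,A\subset[n]$, call a set $B$ \emph{useful} at level $j$ if
\begin{equation}\label{eq-useful}
|(B\cap A)\setminus S|-\eps^{-1}|B\cap A\cap S|\ge\beta w_j.
\end{equation}

\begin{lemma}\label{lem-offer}
Let $S\in\cH$, $v\in S$ and $\deg_j(v,A)\ge\gamma/2$. If $u$ is uniform on $W_j(v)^{q-2}$, then $B_j(v,u)$ is useful at level $j$ with probability at least $\beta$.
\end{lemma}

\begin{proof}
Put $r=q-1$ and $\lambda=2r/\eps$. Let $f_i$ be the proportion of tuples in $W_j(v)^r$ that are conflicts and have exactly $i$ coordinates in $S$. Then $\sum_if_i\ge\gamma/2$, and $f_r=0$ because $S$ is admissible.

Let $g(u)$ be the left side of \eqref{eq-useful} for $B=B_j(v,u)$, divided by $w_j$. Set $a(u)=\lambda^i$ if all coordinates of $u$ lie in $A$ and exactly $i$ of them lie in $S$. Set $a(u)=0$ if some coordinate lies outside $A$. By symmetry, the last coordinate lies in $S$ for a fraction $i/r$ of the conflicts counted by $f_i$. Hence
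\[
\E\{a(u)g(u)\}=\sum_{i<r}f_i\Big(\frac{r-i}r\lambda^i-\frac{i}{r\eps}\lambda^{i-1}\Big)\ge\sum_{i<r}f_i\lambda^i\Big(\frac1r-\frac1{\eps\lambda}\Big)\ge\frac\gamma{4r}.
\]
As $0\le a(u)\le\lambda^{r-1}$, we get $\E\max\{g(u),0\}\ge\gamma/(4r\lambda^{r-1})\ge2\beta$. Since $g(u)\le1$, it follows that $\mathbb P\{g(u)\ge\beta\}\ge\beta$.
\end{proof}

\begin{lemma}\label{lem-thin}
Let $G\subset[n]$ satisfy $n-|G|\le2^m$. Suppose that every $v\in G$ has $\deg_0(v,G)=0$ and $\deg_j(v,G)\le\gamma$ for $j=1,\ldots,m$. Then $D^{(q)}\le(1+\eps)(n-|G|)$.
\end{lemma}

\begin{proof}
We use a Whitney decomposition and keep one random point from each piece. We may assume that $G\neq\emptyset$. List $G$ as $g_1<\cdots<g_p$, and call $i$ the \emph{rank} of $g_i$. Put $a_i=g_{i+1}-g_i-1$ for $i<p$, and $a_p=0$. An interval $I$ of ranks is \emph{heavy} if $\sum_{i\in I}a_i>2|I|/\eps$. Let $\Omega$ be the union of the heavy intervals. The covering fact gives
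\[
|\Omega|\le\eps\sum_ia_i\le\eps(n-|G|).
\]

Discard any maximal interval of $\Omega$ that contains rank $1$ or rank $p$. Divide the other ranks into blocks as follows. Each rank outside $\Omega$ is a block. For a remaining maximal interval of $\Omega$, of length $\ell$, take the largest $t\ge0$ with $3\cdot2^t-2\le\ell$. Cut the interval into blocks of sizes
\[
1,2,\ldots,2^{t-1},c,2^{t-1},\ldots,2,1,\qquad\mbox{where } 2^t\le c<2^{t+2}.
\]
For $t=0$ this is a single block. Adjacent blocks differ in size by a factor of at most $8$. A block of size $b$ has $b\le2^m$, and it lies within distance $b$ of a rank outside $\Omega$.

Choose one rank from each block, uniformly and independently. Let $Z$ be the corresponding subset of $G$. Then $|Z|\ge|G|-|\Omega|$, so it suffices to show that $Z$ is $q$-locally admissible with positive probability.

Take at most $q$ consecutive blocks, the smallest of size $b$. They lie in an interval $I$ of at most $q8^{q-1}b+b\le q8^qb$ ranks that contains a rank outside $\Omega$. Thus $I$ is not heavy, and any two points with ranks in $I$ are at distance at most $(1+2/\eps)|I|\le Kb$. Let $j\ge0$ be minimal with $R_j\ge Kb$. We have $j\le m$, because $s\ge K$.

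We bound the probability that the points chosen from these blocks form an inadmissible set. By adding independent points from the same blocks, we may assume that there are $q$ of them. Condition on the first point $v$. The other $q-1$ points lie in $G\cap W_j(v)$, and each possible tuple has probability at most $b^{-(q-1)}$. If $j=0$, no such tuple is a conflict. If $j\ge1$, then $R_j<2Kb$ and $w_j\le4Kb$. A conflict then has probability at most
\[
\gamma(w_j/b)^{q-1}\le\gamma(4K)^{q-1}=\frac1{6q}.
\]
This settles the case of fewer than $q$ blocks in total. Otherwise there is one bad event for each group of $q$ consecutive blocks, and it shares blocks with at most $2q-2$ others. Since $e(2q-1)<6q$, the local lemma applies.
\end{proof}

\section{Proof of Theorem~\ref{thm-general}}\label{app-general}

We first deduce the theorem from three lemmas, which are proved afterwards. Lemmas~\ref{lem-Vlow} and~\ref{lem-Vup} locate the value of the game, and Lemma~\ref{lem-run} controls its simulation.

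\begin{proof}[Proof of Theorem~\ref{thm-general}]
Each call of $\textsc{Sample}(x_0,h+1)$ makes at most $(2N+1)^h$ runs. The bound on the number of queries follows from Lemma~\ref{lem-run}(a).

Fix the partitions. Let $F(x)$ be the least expected cost of a descent from $x$. Children are played independently and their losses add, so backward induction gives $V=nF(x_0)$. Moreover, $F(x)$ is the expected outcome of a run from $x$, where the outcome is the cost if the descent ends, and $\min\{F(x'),F(x'')\}$ if an offer is made.

Let $F_t(x)$ be the least expected cost when the descent is stopped, at cost zero, at its $t$th offer. Put $F_0=0$. Then $F_t$ obeys the same recursion, with $F_{t-1}$ inside the minimum. By Lemma~\ref{lem-run}(b) and Markov's inequality, any strategy meets $t$ offers with probability at most $\Lambda/t$. Costs lie in $[0,1]$, so
\[
0\le F-F_t\le\Lambda/t.
\]
Let $\widehat F_t(x)$ be the mean of $N$ independent values of $\textsc{Sample}(x,t)$, with $\widehat F_0=0$. Put $\delta_t=\max_x\E|\widehat F_t(x)-F_t(x)|$. The standard deviation of $\widehat F_t(x)$ is at most $N^{-1/2}$, and its bias is at most $2\delta_{t-1}$. Hence $\delta_t\le2^tN^{-1/2}$. By \eqref{eq-const},
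\[
\E|\widehat F_h(x)-F(x)|\le2\eta\qquad\mbox{for every state }x.
\]

Let $\mu$ be the expectation of $\widehat D$ given the partitions. A call of $\textsc{Sample}(x_0,h+1)$ uses the estimates $\widehat F_h$ only if its first run meets an offer. Lemma~\ref{lem-run}(c) therefore gives
\[
|\mu-V|\le n\cdot4\eta\cdot5s\Lambda D/n=2\eps D.
\]
By Lemmas~\ref{lem-Vlow} and~\ref{lem-Vup}, with probability at least $9/10$ over the partitions,
\[
D^{(q)}-5\eps D\le\mu\le(1+42\eps)D\le2D.
\]
For such partitions, the conditional variance of $\widehat D$ is at most $n\mu/N_*\le\eps^2Dd/10$. By Chebyshev's inequality, $|\widehat D-\mu|\le\eps\max\{D,d\}$ with conditional probability at least $9/10$. Since $43\eps\le\tau$, the theorem follows.
\end{proof}

\subsection{The value of the game}

\begin{lemma}\label{lem-Vlow}
If $D\le2^m$, then $V\ge(1-3\eps)D^{(q)}$ for all partitions.
\end{lemma}

\begin{proof}
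Play any strategy. Let $G$ consist of the points $v$ such that
\[
v\in A_0(v),\qquad \deg_0(v,A_0(v))=0,\qquad \deg_j(v,A_j(v))\le\gamma\quad(j=1,\ldots,m).
\]
A set removed in a cell is a subset of that cell. Hence a point $z$ that is missing from any set $A_j(v)$ is also missing from $A_0(z)$. It follows that $G\subset A_j(v)$ for all $j$ and $v$, so $G$ meets the degree conditions of Lemma~\ref{lem-thin}. We conclude that $D^{(q)}\le(1+\eps)(n-|G|)$. Indeed, this is trivial if $n-|G|>2^m$, and Lemma~\ref{lem-thin} applies otherwise.

Let $G_1$ be the set of points $v$ with $\deg_j(v,A_j(v))>\gamma$ for some $j\ge1$. It is determined before the tests in the cells of level $0$ are made. By Lemma~\ref{lem-test}(a), each of its points is lost with conditional probability at least $1-2\eps$. Every point outside $G\cup G_1$ is lost. The expected loss is thus at least
\[
(1-2\eps)\E(n-|G|)\ge\frac{1-2\eps}{1+\eps}D^{(q)}\ge(1-3\eps)D^{(q)}.\qedhere
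\]
\end{proof}

For the upper bound, fix $S\in\cH$ with $|S|=n-D$, and write $S^c=[n]\setminus S$. Put
\[
p_0(v,A)=\mathbf 1\{\deg_0(v,A)>0\},\qquad p_j(v,A)=\varphi(\deg_j(v,A))\quad(j\ge1).
\]
A conflict for a point $v\in S$ has an entry in $S^c$. Therefore
\begin{equation}\label{eq-degS}
\deg_j(v,[n])\le q|W_j(v)\cap S^c|/w_j\qquad(v\in S).
\end{equation}
The right side sums over $v$ to at most $qD$. By Lemma~\ref{lem-test}(b), for arbitrary sets $A_{j,v}\subset[n]$,
\begin{equation}\label{eq-false}
\sum_{v\in S}\sum_{j=1}^mp_j(v,A_{j,v})\mathbf 1\{\deg_j(v,A_{j,v})\le\gamma/2\}\le\eps D.
\end{equation}

Let $Q$ be the expected number of points with an alarm when nothing is ever removed. Suppose that $v\in S$ has $\deg_0(v,[n])>0$, or $\deg_j(v,[n])>\gamma/2$ for some $j\ge1$. By \eqref{eq-degS} and $w_0\ge2q/\gamma$, the point $v$ lies in a window in which $S^c$ has density at least $1/w_0$. The covering fact shows that there are at most $2w_0D$ such points. By \eqref{eq-false}, the other points of $S$ contribute at most $\eps D$ to $Q$. Hence
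\begin{equation}\label{eq-Q}
Q\le(1+2w_0+\eps)D\le5sD.
\end{equation}

\begin{lemma}\label{lem-Vup}
With probability at least $9/10$ over the partitions, $V\le(1+40\eps)D$.
\end{lemma}

\begin{proof}
Consider the following strategy. At a visit $(j,v)$, accept an offered set exactly when it is useful at level $j$ for $S$ and $A=A_j(v)$. In a cell $I$ of level $0$, remove $I\setminus S$. Let $X$ be the number of lost points of $S$. We show that $\E X\le4\eps D$, where the expectation includes the partitions. This suffices by Markov's inequality, since $V-D$ is at most the conditional expectation of $X$ given the partitions.

The sets $B\cap A_j(v)$, taken over all accepted offers $B$, are disjoint. Indeed, if two accepted sets contain $z$, then both visits lie on the branch leading to $z$, and $z$ is absent from the current set at the later one. Summing \eqref{eq-useful} over the accepted offers shows that at most $\eps D$ points of $S$ are removed, and that
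\begin{equation}\label{eq-budget}
\sum_{\mathrm{accepted}\ (j,v)}w_j\le D/\beta.
\end{equation}

Every other lost point $v\in S$ has an alarm. Let $j$ be the highest level at which it has one. At least one of the following holds.
\begin{itemize}
\item[(a)] $j\ge1$ and $\deg_j(v,A_j(v))\le\gamma/2$.
\item[(b)] $j\ge1$, $\deg_j(v,A_j(v))>\gamma/2$ and $W_j(v)\cap[n]\subset J_j(v)$.
\item[(c)] $W_j(v)\cap[n]\not\subset J_j(v)$.
\end{itemize}
To see this, note that $W_0(v)\cap[n]\subset J_0(v)$ implies $A_0(v)\cap W_0(v)\subset S$, which rules out an alarm at level $0$. We bound the expected number of points in each case by $\eps D$.

\medskip
\noindent\textbf{Case (a).} The bound is \eqref{eq-false}, applied conditionally on the sets $A_j(v)$, $j\ge1$.

\medskip
\noindent\textbf{Case (b).} Call a visit $(j,v)$ \emph{eligible} if $v\in S$ and the conditions listed in (b) hold. Let $c_j(v)$ be the quantity \eqref{eq-cj} for the sets $A_l(v)$. Both eligibility and $c_j(v)$ are determined before the visit. The expected number of points in case (b) is $\E\sum_{\mathrm{eligible}}c_j(v)$.

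At an eligible visit, any offered set is the whole of $B_j(v,u)$. By Lemmas~\ref{lem-trigger}(a) and~\ref{lem-offer}, an offer is made and accepted with conditional probability at least $s\beta c_j(v)/(3w_j)$. Taking expectations in \eqref{eq-budget} gives
\[
\E\sum_{\mathrm{eligible}}c_j(v)\le\frac{3D}{s\beta^2}\le\eps D.
\]

\medskip
\noindent\textbf{Case (c).} The current sets depend on the cuts, so we reveal the cuts one level at a time, starting from the top. Let $U_{v,j}$ be independent uniform variables on $[0,1)$, independent of the partitions and of all visits. We may realise the alarms so that $v$ has one at level $j$ exactly when $U_{v,j}<p_j(v,A_j(v))$.

Fix $v\in S$. Let $\bar A_j$ be the current set inherited by $J_j(v)$. Then $\bar A_m=[n]$ and $\bar A_j\supset A_j(v)$, and $A_j(v)\supset\bar A_{j-1}$ for $j\ge1$. Put $\sigma_j=-\infty$ if $v$ has an alarm at a level above $j$. Otherwise put
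\[
\sigma_j=\max\{i\in\{0,\ldots,j\}:\ U_{v,i}<p_i(v,\bar A_j)\},
\]
with $\max\emptyset=-\infty$. Then $\sigma_m\ge\cdots\ge\sigma_0$. Under our strategy, $\sigma_j$ is determined by the variables $U$ and by the cuts and visits of levels above $j$. It is therefore independent of $\zeta_j$.

Suppose that $v$ falls in case (c), with its highest alarm at level $i$. A cut of some level $j\ge i$ then lies inside $W_i(v)$. Since $A_i(v)\subset\bar A_j$, we have $\sigma_j\ge i$, so this cut lies inside $W_{\sigma_j}(v)$. Given a finite value of $\sigma_j$, that window contains a cut of level $j$ with probability at most $2R_{\sigma_j}/(MR_j)$. Hence
\begin{equation}\label{eq-cut}
\mathbb P\{v\mbox{ falls in case (c)}\}\le\frac2M\,\E\sum_{j=0}^m2^{\sigma_j-j}\le\frac4M\,\E\nu_v,
\end{equation}
where $\nu_v$ is the number of distinct finite values among $\sigma_0,\ldots,\sigma_m$. The last step sums a geometric series for each value.

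Suppose that $-\infty<\sigma_{j-1}<\sigma_j$. We claim that $\bar A_j$ and $\bar A_{j-1}$ differ on $W_j(v)$. If not, $A_j(v)$ agrees with both of them there. There is no alarm at level $j$, because $\sigma_{j-1}$ is finite, so $\sigma_j<j$. The conditions defining $\sigma_j$ and $\sigma_{j-1}$ then coincide, a contradiction.

Thus an offer was accepted at some visit $(j,v')$ with $|v-v'|\le2R_j$. Each accepted offer of level $j$ accounts in this way for at most $2w_j$ points $v$. By \eqref{eq-Q} and \eqref{eq-budget},
\[
\sum_{v\in S}\E\nu_v\le Q+2D/\beta\le7sD.
\]
Together with \eqref{eq-cut}, this bounds case (c) by $28sD/M\le\eps D$.
\end{proof}

\subsection{The cost of simulation}

\begin{lemma}\label{lem-run}
For all partitions, the following hold.
\begin{itemize}
\item[(a)] A run from any state makes at most $Cm$ queries in expectation.
\item[(b)] From any state and under any strategy, a descent meets at most $\Lambda$ offers in expectation.
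\item[(c)] A run from $x_0$ meets an offer with probability at most $5s\Lambda D/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be the cell of the starting state. Realise the descent by playing the whole game below this state, and following the branch of an independent uniform point of $J$. For $v\in J$, consider a visit $(j,v)$ that is still to come. Conditionally on the play before it, the visit lies on the chosen branch and runs its trigger with probability
\begin{equation}\label{eq-weight}
\frac{|J_j(v)|}{|J|}\cdot\frac s{w_j}\le\frac\Lambda{|J|}.
\end{equation}
As before, let $c_j(v)$ be the quantity \eqref{eq-cj} for the sets $A_l(v)$. By Lemma~\ref{lem-trigger}(a), the expected number of offers on the branch is at most
\[
\frac\Lambda{|J|}\sum_{v\in J}\E\sum_{j=1}^mc_j(v).
\]
The inner sum equals $1-\prod_{j=1}^m\{1-p_j(v,A_j(v))\}\le1$, which proves (b). If we start at $x_0$ and decline every offer, the displayed quantity is at most $\Lambda Q/n$. Part (c) now follows from \eqref{eq-Q}.

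For (a), extend the run to a full descent by declining every offer. The sets $A_j(v)$, for $v\in J$ and $j\ge1$, are then fixed by the starting state. By \eqref{eq-weight} and Lemma~\ref{lem-trigger}(b), the triggers use at most $Cm$ queries in expectation. The last cell has at most $Ms$ points. For each of them, we only need to know whether some test is positive, which costs $Cm$ by Lemma~\ref{lem-trigger}(c). Optimising the last removal requires the entries within distance $s$ of that cell. Describing an offer requires fewer than $q$ entries.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{app-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\tau\le1/4$. Let $D$ be $D_k(y)$ or $E_k(y)$. Apply Proposition~\ref{prop-local} and Theorem~\ref{thm-general}, both with accuracy $\tau/2$. Stop Algorithm~\ref{alg}, with an arbitrary output, if it exceeds ten times the bound on its expected number of queries. The resulting procedure makes $O(mn/d)$ queries. If $D\le2^m$, its error is at most $\tau\max\{D,d\}$ with probability at least $7/10$.

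It remains to remove the condition $D\le2^m$. Put $d_i=d^{2^i}$, and let $i_*$ be the largest index with $d_{i_*}\le n$. For $i=i_*,\ldots,0$ in turn, use the procedure with $d_i$ in place of $d$ and with $m=\lceil\log_2(2d_i^2)\rceil$. Let $\widehat D_i$ be the median of $O(i+1)$ repetitions, enough to make the failure probability at most $2^{-i}/6$ whenever $D\le2d_i^2$. Stop and output $\widehat D_i$ if $\widehat D_i\ge3d_i/2$ or $i=0$.

Initially $D\le n<d_{i_*}^2$. Suppose that $D\le2d_i^2$ and that $\widehat D_i$ is accurate. If the search continues, then $D\le2d_i=2d_{i-1}^2$, since $D>2d_i$ would give $\widehat D_i\ge3D/4>3d_i/2$. If it stops with $i>0$, then $D\ge d_i$, since $D<d_i$ would give $\widehat D_i\le5d_i/4$. The error is then at most $\tau D$. If it stops with $i=0$, the error is at most $\tau\max\{D,d\}$.

The total failure probability is at most $1/3$. Since $d\ge2$, the number of queries is at most a constant times
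\[
\sum_{i\ge0}(i+1)\frac n{d_i}\log d_i\le\frac nd\log d\,\sum_{i\ge0}\frac{(i+1)2^i}{2^{2^i-1}},
\]
and the series converges.
\end{proof}

\subsection{Splicing}

\begin{proof}[Proof of Lemma~\ref{lem-splice}]
Write $\nabla^k_i$ for the functional $\theta\mapsto(\nabla^k\theta)_i$. The functionals $\nabla^k_i$ with $[i,i+k]\subset[a,b]$ form a basis of the functionals that are supported in $[a,b]$ and vanish on polynomials of degree less than $k$.

Suppose that the claim fails. Apply Farkas' lemma, with the entries strictly between $x_1$ and $x_r$ as unknowns. It gives numbers $p_i\ge0$ such that
\begin{equation}\label{eq-farkas}
\sum_{i=1}^{n-k}p_i\nabla^k_i=L+L',\qquad L(\theta)+L'(\theta')<0,
\end{equation}
where $L$ is supported in $[1,x_1]$ and $L'$ in $[x_r,n]$. We construct a functional $\mu$, supported on the common points, such that $L+\mu$ and $L'-\mu$ are both nonnegative combinations of the $\nabla^k_i$. Since $\mu(\theta)=\mu(\theta')$, this gives
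\[
L(\theta)+L'(\theta')=(L+\mu)(\theta)+(L'-\mu)(\theta')\ge0,
\]
contradicting \eqref{eq-farkas}.

\medskip
\noindent\textbf{Step 1: choosing $3k$ common points.} Define
\[
P(\xi_1,\ldots,\xi_{k-1})=-L\Big(i\mapsto\prod_{l=1}^{k-1}(i-\xi_l)\Big).
\]
This polynomial is symmetric and affine in each variable. Divide $x_1,\ldots,x_r$ into $k$ groups of $3k$ consecutive points. We claim that for some group $z_1<\cdots<z_{3k}$, either $P\ge0$ throughout $[z_1,z_{3k}]^{k-1}$, or $P<0$ throughout this cube.

For $k=1$ this is clear, as $P$ is a constant. Let $k\ge2$. If the polynomial $\xi\mapsto P(\xi,\ldots,\xi)$ vanishes identically, then so does $P$, by the Grace--Walsh--Szeg\H{o} theorem. Otherwise it has at most $k-1$ complex zeros. The $k$ closed discs whose diameters are the spans of the groups are disjoint, so one of them contains no zero. By the same theorem, $P$ has no zero on the corresponding real cube. Its sign is therefore constant there.

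\medskip
\noindent\textbf{Step 2: moving a functional along the group.} For $t=0,\ldots,2k$, let $\mu_t$ be the unique functional supported on $\{z_{t+1},\ldots,z_{t+k}\}$ that equals $-L$ on polynomials of degree less than $k$. We can then write
\[
L+\mu_t=\sum_ip_i^{(t)}\nabla^k_i,\qquad L'-\mu_t=\sum_i\big(p_i-p_i^{(t)}\big)\nabla^k_i.
\]
The two functionals are supported in $[1,z_{t+k}]$ and $[z_{t+1},n]$ respectively. Hence
\begin{equation}\label{eq-supp}
p_i^{(t)}=0\quad\mbox{if }i\ge z_{t+k},\qquad p_i^{(t)}=p_i\quad\mbox{if }i<z_{t+1}.
\end{equation}

For $t\ge1$, the difference $\mu_t-\mu_{t-1}$ is supported on $z_t,\ldots,z_{t+k}$ and vanishes on polynomials of degree less than $k$. It therefore equals $c_t[z_t,\ldots,z_{t+k}]$ for some $c_t\in\R$. The sign of $c_t$ is that of the weight of $\mu_t$ at $z_{t+k}$. Apply $\mu_t$ to $i\mapsto\prod_{l=1}^{k-1}(i-z_{t+l})$, which is positive at $z_{t+k}$ and zero at $z_{t+1},\ldots,z_{t+k-1}$. This shows that $c_t$ has the sign of $P(z_{t+1},\ldots,z_{t+k-1})$. By Step~1, the numbers $c_1,\ldots,c_{2k}$ are all nonnegative or all negative.

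\medskip
\noindent\textbf{Step 3: the choice $\mu=\mu_k$.} By Lemma~\ref{lem-dd}, we have $[z_t,\ldots,z_{t+k}]=\sum_ib_{t,i}\nabla^k_i$ with $b_{t,i}\ge0$. Moreover, $b_{t,i}>0$ whenever $[i,i+k]\subset[z_t,z_{t+k}]$. For $z_k\le i\le z_{2k}$, equation \eqref{eq-supp} gives $p_i^{(0)}=0$ and $p_i^{(2k)}=p_i$. For these $i$,
\[
p_i^{(k)}=\sum_{t=1}^kc_tb_{t,i},\qquad p_i=\sum_{t=1}^{2k}c_tb_{t,i}.
\]
At $i=z_k$ we have $b_{k,i}>0$ and $p_i\ge0$, so the $c_t$ cannot all be negative. They are thus all nonnegative, and $0\le p_i^{(k)}\le p_i$ for $z_k\le i\le z_{2k}$. For every other $i$, the same bounds follow from \eqref{eq-supp}. Hence $\mu=\mu_k$ has the required property.
\end{proof}

\subsection{From local to global admissibility}

\begin{proof}[Proof of Proposition~\ref{prop-local}]
For $\cH_k^E$, Lemma~\ref{lem-dd} shows that every $(k+1)$-locally admissible set is admissible.

For $\cH_k^D$, put $r=3k^2$ and $\ell=\lceil r/\tau\rceil$, so that $q=(\ell+1)r$. Let $Z$ be a largest $q$-locally admissible set. Divide it into groups of $r$ consecutive elements, leaving fewer than $r$ elements at the end. Call a group \emph{broken} if it is not an interval of integers. The span of a broken group contains a point outside $Z$, so there are at most $D^{(q)}$ broken groups.

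Number the groups from left to right. Some residue class modulo $\ell$ contains at most $D^{(q)}/\ell$ broken groups. Call the groups in this class \emph{joints}. They divide $Z$ into pieces of at most $q$ consecutive elements, where each joint belongs to both adjacent pieces. On each piece, $y$ agrees with a member of $\cC_k$.

We join these sequences from left to right. At a joint $x_1<\cdots<x_r$, the sequence built so far and the sequence of the next piece both agree with $y$. If the joint is not broken, use the former on $[1,x_r]$ and the latter on $[x_1,n]$. The result lies in $\cC_k$, since any $k+1$ consecutive integers in $[n]$ lie in one of these two intervals. If the joint is broken, use Lemma~\ref{lem-splice}.

The final sequence agrees with $y$ on $Z$, except possibly on the broken joints. Thus
\[
D\le D^{(q)}+rD^{(q)}/\ell\le(1+\tau)D^{(q)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-lower}}\label{app-lower}

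\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Put $a=k+1$. Let $\ell$ be the least integer with $a^{\ell-1}\ge d$, and put $b=a^\ell$, so that $b<a^2d\le n$. Divide $[n]$ into $\lfloor n/b\rfloor$ consecutive blocks of length $b$ and a possibly empty remainder. Subdivide each block repeatedly into $a$ equal intervals. The resulting intervals of length $a^i$, for $i=1,\ldots,\ell$, are the \emph{nodes} of height $i$, and each has $a$ children. Add a root node $[n]$ of height $\ell+1$, whose children are the blocks and the remainder. Write $\mathrm{ht}(I)$ for the height of a node $I$.

For each node $I$, choose $\psi_I:I\to\R$ such that, whenever $[x,x+k]\subset I$,
\[
(\nabla^k\psi_I)_x=\mathbf 1\{[x,x+k]\mbox{ meets at least two children of }I\}.
\]
On each child $I'$, the function $\psi_I$ agrees with a polynomial $\psi_{I,I'}$ of degree less than $k$. Let $P_I$ be independent random polynomials of degree less than $k$, whose coefficients are independent and uniform on $[-H,H]$. Given signs $\omega_I\in\{-1,1\}$, set
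\[
y_x=\sum_{I\ni x}\rho^{\mathrm{ht}(I)}\{P_I(x)+\omega_I\psi_I(x)\}.
\]
We take $H$ large, and then $\rho$ large in terms of $n$, $k$ and $H$.

Under the null hypothesis, all signs are $+1$. There is one alternative for each pair of a block and a height $i\le\ell$. Under it, the nodes of height $i$ in that block are \emph{reversed}, meaning that their sign is $-1$.

\medskip
\noindent\textbf{Distances.} Under the null, consider an interval $[x,x+k]$. If it lies in the remainder, then $(\nabla^ky)_x=0$. Otherwise it meets two children of the lowest node $I$ that contains it. The ancestors of $I$ contribute polynomials of degree less than $k$ on $I$. Hence
\[
(\nabla^ky)_x=\rho^{\mathrm{ht}(I)}+O(\rho^{\mathrm{ht}(I)-1})>0.
\]
It follows that $D_k(y)=0$.

Under an alternative, let $I$ be a reversed node of height $i$. Take points $x_0<\cdots<x_k$, one in each child of $I$. Lemma~\ref{lem-dd} gives $[x_0,\ldots,x_k]\psi_I>0$, so
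\[
[x_0,\ldots,x_k]y=-\rho^i[x_0,\ldots,x_k]\psi_I+O(\rho^{i-1})<0.
\]
The block splits into $b/a\ge d$ disjoint tuples of this kind. Thus $E_k(y)\ge d$.

\medskip
\noindent\textbf{Indistinguishability.} Consider an algorithm that makes at most $Q$ queries. On a query $x$, reveal the whole polynomial $P_I+\omega_I\psi_{I,I'}$ for every node $I\ni x$, where $I'$ is the child containing $x$. These polynomials determine $y_x$.

Couple the executions under the null and under a fixed alternative. Give them the same internal randomness, and sample each $P_I$ when $I$ is first queried. For a node that is not reversed, use the same $P_I$ in both executions. For a reversed node, the two polynomials first revealed have coefficients that are uniform on two cubes of side $2H$. The cubes differ by a translation that does not depend on $H$. The polynomials can therefore be made equal with probability $1-O(1/H)$.

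If all these couplings succeed, the executions agree until the algorithm \emph{splits} a reversed node, that is, until it has queried two of its children. Any $Q$ points split at most $Q$ nodes of the tree. Different alternatives reverse disjoint sets of nodes. So for some alternative, the null execution splits a reversed node with probability at most $Q/(\ell\lfloor n/b\rfloor)$.

For $H$ large enough, the laws of the output under the null and under this alternative are within total variation distance $Q/(\ell\lfloor n/b\rfloor)+1/12$. Correctness requires this distance to be at least $1/3$. Therefore
\[
Q\ge\frac{\ell\lfloor n/b\rfloor}4\ge\frac14\cdot\frac{\log d}{\log a}\cdot\frac n{2a^2d}.\qedhere
\]
\end{proof}

\end{document}
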